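\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Pin}[1]{P^{\mathrm{in}}_{#1}}
\newcommand{\Pout}[1]{P^{\mathrm{out}}_{#1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Odd Paths and Negative Trees:\\ Fixed-Parameter Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an undirected graph without cycles of negative weight, the negative edges form a forest; let $c$ be the number of its trees. Schlotter and Seb\H{o} showed that finding a shortest odd cycle is fixed-parameter tractable in $c$. They also showed that the problem becomes NP-hard if the cycle must contain a given vertex, or if an odd path between two given vertices is required. We prove that these NP-hard problems are fixed-parameter tractable in $c$ too, and so is finding two disjoint paths of minimum total weight. This answers questions of J\"uttner et al.\ and of Schlotter. For odd paths, a polynomial algorithm was previously known only for $c=1$. The parameter can be lowered to the number of trees that an optimal solution uses. For polynomially bounded weights we also give a randomized algorithm running in $3^c n^{O(1)}$ time. For three disjoint paths the problem is NP-hard already when $c=1$.
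\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Shortest Odd Path} problem (SOP) is to join two given vertices of an undirected, edge-weighted graph by a lightest path with an odd number of edges. Negative weights are allowed, but cycles of negative total weight are not; such weights are called \emph{conservative}. The negative edges then form a forest, whose components are the \emph{negative trees}. We write $c$ for their number and $n$ for the number of vertices.

Schlotter and Seb\H{o} \cite{SS} proved two contrasting theorems about conservative graphs. A shortest odd cycle (SOC) can be found in $2^cO(n^4)$ time, so SOC is fixed-parameter tractable (FPT) in $c$. However, the problem is NP-hard if the cycle must contain a given vertex (SOCp). So are SOP, whose complexity had been asked by Lov\'asz, and the problem DISP of finding two disjoint paths of minimum total weight. We extend the tractability in the first theorem to all the problems of the second:

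\begin{itemize}
\item[(a)] SOP, SOCp and DISP \emph{are FPT in $c$}. For arbitrary conservative weights they can be solved deterministically in $(O(\log n))^c\,n^{O(1)}\le 2^{O(c\log c)}n^{O(1)}$ time. Moreover, $c$ may be replaced by any given bound on the number of negative trees that some optimal solution uses.
\item[(b)] For integer weights of absolute value at most $W$, they can be solved by a randomized algorithm in \emph{$3^c(nW)^{O(1)}$ time}. This covers the $\pm1$ weights for which NP-hardness is proved in \cite{SS}.
\item[(c)] The analogue of DISP for three paths is \emph{NP-hard even if $c=1$}.
\end{itemize}

Two later papers are closest to ours. J\"uttner, Kir\'aly, Mendoza-Cadena, Pap, Schlotter and Yamaguchi \cite{J} solved SOP in polynomial time for $c=1$. They also showed that it is FPT in the maximum size of a matching of negative edges, a parameter that is at least $c$ and can be arbitrarily large when $c=1$. They asked whether SOP is polynomial for every constant $c$, and whether it is FPT in $c$. Schlotter \cite{S} solved the two disjoint paths problem in polynomial time for every constant $c$, and left its fixed-parameter tractability open. Result (a) answers all three questions.

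The algorithm of \cite{SS} relies on two facts about cycles: a shortest odd cycle meets each negative tree in at most one path, and every odd closed walk contains an odd cycle. Neither has an analogue for paths. A shortest odd path may return to one tree any number of times, and an odd walk need not contain an odd path between its ends. Even if each tree is visited only once, guessing where the path enters and leaves the trees costs a factor $n^{2c}$.

\head{Main contribution.}
We first show that $O(\log n)$ guesses per tree suffice when each tree is visited once (Lemma~\ref{lem:tame}). We then show that the unused negative paths between vertices of a shortest odd path are nested, like the rungs of a ladder. At suitable rungs the negative edges can be divided between the outer and the inner part of the path, using only $2^cn^{O(1)}$ possible divisions (Lemma~\ref{lem:junction}). A dynamic program over these divisions gives our main result, Theorem~\ref{thm:main}. The parts it assembles may intersect, but the rungs allow us to extract an odd path at no extra cost.

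We borrow the matching construction with prescribed edge positions from \cite{J}. The ideas of ordering the trees met by both of two paths, and of gluing pairs of paths along a negative tree, come from \cite{S}. We do not settle the conjecture of \cite{SS} that SOC is polynomial, and for SOC itself with parameter $c$ their algorithm remains the faster one.

\head{Organization.}
Section~\ref{sec:prelim} fixes notation and reduces all our problems to SOP. Section~\ref{sec:fpt} contains the structural results and the algorithms, Section~\ref{sec:npc} the hardness proof, and Section~\ref{sec:conc} some open questions.

\section{Preliminaries}\label{sec:prelim}

\head{Notation for graphs.}
Graphs are undirected and simple unless stated otherwise. Paths are subgraphs, and a single vertex is a \emph{trivial} path. The subpath of $P$ between $a$ and $b$ is $P(a,b)$. For $a\ne b$ and $a'\ne b'$, a \emph{linkage} between $\{a,b\}$ and $\{a',b'\}$ consists of two vertex-disjoint, possibly trivial paths, one joining $a$ to one of $a',b'$ and the other joining $b$ to the other. We write $[k]=\{1,\dots,k\}$, and $\Delta$ for symmetric difference.

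\head{Weight functions.}
Throughout, $G=(V,E)$ is conservative with $w:E\to\mathbb Z$, and $E^-$ is the set of negative edges. A path is \emph{negative} if all its edges are in $E^-$; trivial paths count as negative. Let $Q$ be a path, a cycle or a linkage, and let $T$ be a negative tree. We say that $Q$ \emph{uses} $T$ if they have a common edge, and \emph{meets} $T$ if they have a common vertex. The components of the graph $Q\cap T$ are the \emph{segments} of $Q$ in $T$. A segment may be a single vertex. The non-trivial segments of a path are its maximal non-trivial negative subpaths.

The next lemma says that negative edges can be added to a walk for free. It is a variant of the closed-walk inequality used in \cite{J,S}. The weight of a walk counts edges with multiplicity.

\begin{lemma}\label{lem:free}
Let $Z$ be an $(s,t)$-walk that traverses no negative edge twice. Let $P$ be an $(s,t)$-path each of whose edges is negative or traversed by $Z$. Then $w(P)\le w(Z)$, and the inequality is strict if some edge of $P$ is not traversed by $Z$.
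\end{lemma}

\begin{proof}
Let $N\subseteq E^-$ be the set of edges of $P$ not traversed by $Z$. From the edge multiset of $Z$ remove one copy of each edge of $E(P)\setminus N$, and add $N$. The resulting multiset $D$ has even degrees and contains no negative edge twice. It therefore splits into cycles and pairs of copies of non-negative edges. Hence $0\le w(D)=w(Z)-w(P)+2w(N)$.
\end{proof}

\head{Problem definitions and classical results.}
We state our two basic problems in their optimization form.

\head{SHORTEST ODD PATH (SOP)}\\
{\bf Input:} A conservative graph $G$ and distinct vertices $s,t$.\\
{\bf Task:} Find an odd $(s,t)$-path of minimum weight, if there is one.

\head{DISJOINT SHORTEST PATHS (DISP)}\\
{\bf Input:} A conservative graph $G$ and vertices $a\ne b$, $a'\ne b'$.\\
{\bf Task:} Find a linkage of minimum weight between $\{a,b\}$ and $\{a',b'\}$, if there is one.

\medskip
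SEP and SECp are the even versions of SOP and SOCp. We write DISP$'$ for the form of DISP studied in \cite{S}, which asks for two openly disjoint $(s,t)$-paths, that is, for a shortest cycle through $s$ and $t$.

\begin{theorem}\label{thm:classical}
\begin{itemize}
\item[(a)] A minimum-weight perfect matching, and a shortest path between two vertices of a conservative graph, can be found in polynomial time \cite[Chapter 26 and Section 29.2]{Sch}.
\item[(b)] For $1\le k\le c$, one can construct in $2^{O(k)}c^{O(1)}$ time a family of maps $[c]\to[k]$ such that each set of at most $k$ elements is mapped injectively by one of them \cite{AYZ,NSS}.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:red}
\begin{itemize}
\item[(a)] Subdivide each edge of $G$ once, give both halves the weight of the edge, and add an edge $a'b'$ of weight $K=2\sum_{e\in E}|w(e)|$. The new graph is conservative. Its odd $(a,b)$-paths correspond bijectively to the linkages $Q$ between $\{a,b\}$ and $\{a',b'\}$ in $G$, and have weight $2w(Q)+K$. Negative trees and segments correspond to each other.
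\item[(b)] Each of SEP, SOC, SOCp, SECp, DISP and DISP$'$ reduces to polynomially many instances of SOP. Both $c$ and the number of trees used by a solution grow by at most $2$, and the weights grow at most polynomially.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The choice of $K$ makes every cycle through $a'b'$ non-negative. Without $a'b'$ the graph is bipartite, with $V$ as one side. So an $(a,b)$-path is odd exactly if it contains $a'b'$, and deleting this edge from it leaves a subdivided linkage.

(b) For SEP, attach a pendant edge of weight $0$ to $t$. For an odd or even cycle through $p$, try each edge $pq$, delete it, and find a shortest $(p,q)$-path of the opposite parity. For SOC, try each $p$. DISP is covered by (a). For DISP$'$, try each pair of distinct edges $ss'$ and $tt'$, delete both, and solve DISP between $\{s,s'\}$ and $\{t,t'\}$. Deleting an edge splits at most one negative tree into two.
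\end{proof}

\section{Are SOP and SOCp fixed-parameter tractable?}\label{sec:fpt}

We show that they are. Section~\ref{sub:tame} treats paths that use each tree essentially once, and Section~\ref{sub:ladder} cuts a shortest odd path into manageable parts. The algorithms follow in Sections~\ref{sub:alg} and~\ref{sub:rand}.

\subsection{Paths that use each tree once}\label{sub:tame}

Given $\varphi:E^-\to\{0,1\}$, call an $(a,b)$-path \emph{$\varphi$-consistent} if $\varphi(e)\equiv i\pmod 2$ whenever its $i$-th edge $e$, counted from $a$, is negative. The following lemma is essentially from \cite{J}, where the classical reduction of odd paths to matchings \cite{GP} is adapted to such constraints. We include its short proof because we shall reuse the construction.

\begin{lemma}\label{lem:gadget}
Let $a\neq b$, $\pi\in\{0,1\}$ and $\varphi:E^-\to\{0,1\}$. In polynomial time one can either find an $(a,b)$-path of parity $\pi$ that is no heavier than any $\varphi$-consistent $(a,b)$-path of parity $\pi$, or conclude that no $\varphi$-consistent one exists.
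\end{lemma}

\begin{proof}
Take two copies $G^0,G^1$ of $G$, and keep each negative edge $e$ only in $G^{\varphi(e)}$. For $v\ne a,b$, join the copies $v^0,v^1$ by an edge of weight $0$. Delete $a^0$ and $b^{1-\pi}$.

A $\varphi$-consistent path of parity $\pi$ gives a perfect matching of the same weight: put its $i$-th edge in $G^{i\bmod 2}$, and match $v^0$ to $v^1$ for each $v$ off the path.

Conversely, a perfect matching projects to a multiset of edges of $G$ in which $a$ and $b$ have degree $1$. Every other vertex is incident to no edge, or to one edge from each copy. The component of $a$ is thus an $(a,b)$-path whose edges alternate between the copies, starting in $G^1$ and ending in $G^\pi$, so it has parity $\pi$. The other components are cycles or doubled non-negative edges. Hence the path is no heavier than the matching.
\end{proof}

A $\{0,1\}$-labeling of the edges of a path is \emph{alternating} if consecutive edges get different labels. Few labelings of a forest suffice to cover all its paths. Similar centroid arguments are known for orienting trees \cite{MBZS}.

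\begin{lemma}\label{lem:labels}
For a forest with $m\geq 1$ edges one can construct in polynomial time a list of at most $2+2\log_{3/2}m$ labelings of its edges such that both alternating labelings of every path in the forest extend to members of the list.
\end{lemma}

\begin{proof}
Lists for edge-disjoint subforests can be \emph{merged}: pad them to equal length by repetition, and unite their $i$-th members for each $i$. So it suffices to treat a tree $T$. For $m=1$ take both labelings.

For $m\ge2$ let $z$ be a centroid of $T$. Each branch at $z$, that is, each component of $T-z$ together with its edge to $z$, has at most $\lfloor (m+1)/2\rfloor\le 2m/3$ edges. Take a single branch with at least $m/3$ edges if there is one; otherwise collect branches until they have at least $m/3$ edges. This splits $T$ into two subtrees $T'$ and $T''$ that share only $z$ and have at most $2m/3$ edges each.

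Let $d(e)$ be the distance of the edge $e$ from $z$. Label $e$ by $d(e)\bmod 2$ in $T'$ and by $(d(e)+1)\bmod 2$ in $T''$. This labeling and its complement serve all paths with edges in both subtrees. For the other paths, append the merged lists of $T'$ and $T''$. By induction the length is at most $4+2\log_{3/2}(2m/3)=2+2\log_{3/2}m$.
\end{proof}

Suppose now that each negative tree has a colour from $[k]$. Its edges inherit this colour, and keep it in subgraphs. A path or linkage is \emph{tame} if, with at most four exceptions, its non-trivial segments have pairwise different colours.

\begin{lemma}\label{lem:tame}
In $(O(\log n))^k\,n^{O(1)}$ time one can find
\begin{itemize}
\item[(a)] an $(a,b)$-path of a given parity that is no heavier than any tame $(a,b)$-path of this parity, provided that a tame one exists;
\item[(b)] a linkage between $\{a,b\}$ and $\{a',b'\}$ that is no heavier than any tame linkage between them, provided that a tame one exists.
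\end{itemize}
If no tame solution exists, the algorithm returns a path or linkage of the required kind, or nothing.
\end{lemma}

\begin{proof}
For each colour, choose a labeling from the list that Lemma~\ref{lem:labels} gives for the forest of that colour. Then choose up to four edge-disjoint negative paths, and overwrite the labels on each by one of its alternating labelings. This produces $(O(\log n))^k\,O(n^8)$ maps $\varphi$. The parities of the edge positions alternate along each segment, so every tame $(a,b)$-path is $\varphi$-consistent for one of these maps. Applying Lemma~\ref{lem:gadget} to each of them proves (a). Part (b) follows by Proposition~\ref{prop:red}(a).
\end{proof}

\subsection{The ladder of a shortest odd path}\label{sub:ladder}

Fix a shortest odd $(s,t)$-path $P$, and order its vertices from $s$ to $t$. In this subsection, segments are segments of $P$. A \emph{rung} is a non-trivial negative path that has both ends on $P$, but no inner vertex and no edge on $P$. Its \emph{span} is the subpath of $P$ between its ends. Lemma~\ref{lem:free} with $Z=P$ gives:
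\begin{equation}\label{eq:unique}
\text{$P$ is the only odd $(s,t)$-path with all edges in $E(P)\cup E^-$.}
\end{equation}

\begin{lemma}\label{lem:rungs}
\begin{itemize}
\item[(a)] Every rung forms an odd cycle with its span.
\item[(b)] Distinct rungs have no common inner vertex.
\item[(c)] Of the spans of any two rungs, one contains the other.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise, replacing the span by the rung contradicts \eqref{eq:unique}.

(b) The negative edges form a forest, so distinct rungs have distinct pairs of ends. If two rungs share an inner vertex, then some component of the forest $(V,E^-)-V(P)$ is joined by negative edges to three vertices of $P$. Any two of these three are the ends of a rung. In a tree, the three paths between three vertices have even total length. This applies both to the three rungs and to their spans. But by (a), the six lengths add up to an odd number.

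(c) Let $L,L'$ be rungs with ends $u<v$ and $u'<v'$, and suppose that $u<u'$ and $v<v'$. Let $C,C'$ be the odd cycles they form with their spans. If $v\le u'$, then $P\Delta C\Delta C'$ arises from $P$ by replacing both spans by their rungs. If $u'<v$, it is the concatenation of $P(s,u)$, $L$, $P(v,u')$, $L'$ and $P(v',t)$. By (b) it is an $(s,t)$-path in both cases. It is odd, contradicting \eqref{eq:unique}.
\end{proof}

We can therefore number the rungs $L_1,\dots,L_m$ so that their ends $u_i,v_i$ satisfy
\[
s=u_0\le u_1\le\dots\le u_m<v_m\le\dots\le v_1\le v_0=t .
\]
Here $0\le m\le n-1$, as the rungs are edge-disjoint. Put
\[
\Pin{i}=P(u_i,v_i),\qquad \Pout{i}=P(s,u_i)\cup P(v_i,t),
\]
and for $i<j$ let $Q(i,j)$ be the linkage $P(u_i,u_j)\cup P(v_j,v_i)$. For $i\ge1$, let $T_i$ be the negative tree containing $L_i$, and let $U_i$ and $V_i$ be the segments containing $u_i$ and $v_i$.

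Consider a negative tree $T$ that meets $P$. \emph{Its segments, as nodes, and its rungs, as edges, form a tree.} Indeed, a path in $T$ between two vertices of $P$ splits into edges of $P$ and rungs, which gives connectivity. A cycle, a loop or a pair of parallel edges would give a cycle in $T$, by Lemma~\ref{lem:rungs}(b). In particular, no segment contains both some $u_i$ and some $v_j$ with $i,j\geq1$, since it would contain both ends of $L_m$.

\begin{lemma}\label{lem:order}
\begin{itemize}
\item[(a)] For $i\in[m]$, no negative tree other than $T_i$ meets both $\Pout{i}$ and $\Pin{i}$.
\item[(b)] The rungs in one negative tree have consecutive indices.
\item[(c)] If $T_i=T_{i+1}$, then exactly one of $U_i=U_{i+1}$ and $V_i=V_{i+1}$ holds.
\item[(d)] Let $Q$ be $\Pin{m}$ or one of the linkages $Q(i,i+1)$. If a segment meets $Q$ but contains no end of a path of $Q$, then it is the only segment in its tree.
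\end{itemize}
\end{lemma}

\begin{proof}
(a) A tree $T\ne T_i$ avoids $u_i$ and $v_i$. So each of its segments lies strictly inside $\Pin{i}$ or is disjoint from $\Pin{i}$. If both kinds occur, some rung joins one of each kind. Its span is not nested with $\Pin{i}$, contradicting Lemma~\ref{lem:rungs}(c).

(b) If $h<i<j$ and $T_h=T_j$, then this tree contains the vertex $u_h$ of $\Pout{i}$ and the vertex $u_j$ of $\Pin{i}$. By (a) it is $T_i$.

(c) If both held, $L_i$ and $L_{i+1}$ would be parallel edges in the tree of segments. As that tree is connected, some segment is incident to rungs $L_h$ and $L_j$ with $h\le i<j$. It contains $u_h$ and $u_j$, or $v_h$ and $v_j$. Being a subpath of $P$, it then contains $u_i$ and $u_{i+1}$, or $v_i$ and $v_{i+1}$.

(d) Such a segment lies strictly inside a path of $Q$, where no rung ends. It is therefore an isolated node in the tree of segments.
\end{proof}

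We would like to cut $P$ at every rung and record which negative edges belong to the outer part. This record can be too large: a vertex of high degree in a negative tree may be the end of many rungs, which the path visits in an unknown order. We therefore skip some rungs. Call an index $i$ with $1<i<m$ \emph{idle} if $U_{i-1}=U_i=U_{i+1}$ or $V_{i-1}=V_i=V_{i+1}$. All other indices in $\{0,\dots,m\}$ are \emph{junctions}.

A \emph{shore} of a negative tree $T$ is one of $\emptyset$, $E(T)$, or the edge set of a component of $T-e$ for some edge $e$. A \emph{piece} of $T$ is a set $X\Delta E(H)\Delta E(H')$, where $X$ is a shore and $H,H'$ are possibly trivial paths in $T$. All negative trees together have $O(n^5)$ pieces.

For a junction $i\ge1$, let $\mathcal S_i$ be the set of negative trees other than $T_i$ that meet $\Pout{i}$.

\begin{lemma}\label{lem:junction}
For the junctions $i\geq1$ there are pieces $Y_i$ of $T_i$ such that the sets $F_i=Y_i\cup\bigcup_{T\in\mathcal S_i}E(T)$ have the following properties.
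\begin{itemize}
\item[(a)] $F_i$ contains all negative edges of $\Pout{i}$ and no edge of $\Pin{i}$.
\item[(b)] If $i<j$, then $\mathcal S_i\subseteq\mathcal S_j$ and $F_i\subseteq F_j$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] If $i<j$ are consecutive junctions and $j>i+1$, then one of the two paths of $Q(i,j)$ is negative.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=T_i$ have the rungs $L_p,\dots,L_q$. We first define a shore $X_i$. If $i=p$, let $X_i=\emptyset$. If $i=q>p$, let $X_i=E(T)$.

If $p<i<q$, choose an edge $e_i$ of $L_i$. It separates $U_i$ from $V_i$ in $T$. Since $i$ is not idle, Lemma~\ref{lem:order}(c) shows that one of $U_i,V_i$ is incident to $L_{i-1}$ and the other to $L_{i+1}$. By the same lemma, $L_p,\dots,L_{i-1}$ and their incident segments form a connected subgraph of $T-e_i$, and so do $L_{i+1},\dots,L_q$ and their incident segments. These two subgraphs thus lie in different components of $T-e_i$. Let $X_i$ be the edge set of the component containing the first.

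Consider a segment of $T$ other than $U_i$ and $V_i$. It is incident to some $L_h$ with $h\ne i$, and it avoids $u_i$ and $v_i$. If $h<i$, it lies in $\Pout{i}$ and all its edges are in $X_i$. If $h>i$, it lies in $\Pin{i}$ and none of its edges is in $X_i$. Define
\[
Y_i=\bigl(X_i\setminus E(\Pin{i})\bigr)\cup\bigl(E(\Pout{i})\cap E(T)\bigr).
\]
By what we have just seen, $Y_i$ differs from $X_i$ only on $U_i$ and $V_i$. Either all or none of the edges of $U_i$ are in $X_i$. Accordingly, the difference on $U_i$ is the path $U_i\cap\Pin{i}$ or the path $U_i\cap\Pout{i}$. The same holds for $V_i$, so $Y_i$ is a piece.

Statement (a) holds for the edges of $T_i$ by the definition of $Y_i$, and for the other trees by Lemma~\ref{lem:order}(a).

For (b), a tree in $\mathcal S_i$ avoids $\Pin{i}$, so it is not $T_j$. It meets $\Pout{j}\supseteq\Pout{i}$, so it belongs to $\mathcal S_j$. If $T_i\ne T_j$, then $T_i\in\mathcal S_j$ as well, and we are done.

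Suppose that $T_i=T_j$. We claim that $X_i\subseteq X_j$, which is clear if $i=p$ or $j=q$. Otherwise, the component of $T-e_i$ that defines $X_i$ avoids $L_j$, so it is a connected subgraph of $T-e_j$. It contains $L_{i-1}$, whose edges are in $X_j$, and the claim follows. Since $\Pin{j}\subseteq\Pin{i}$ and $\Pout{i}\subseteq\Pout{j}$, we obtain $Y_i\subseteq Y_j$.

For (c), all of $i+1,\dots,j-1$ are idle. By Lemma~\ref{lem:order}(c), two consecutive idle indices cannot be idle one for $U$ and the other for $V$. Hence $U_i=U_j$ or $V_i=V_j$, and this segment contains one of the paths of $Q(i,j)$.
\end{proof}

\subsection{An FPT algorithm for SOP}\label{sub:alg}

The input is an instance of SOP and an integer $k$. We may assume that $1\le k\le c$: a larger $k$ can be lowered to $c$, and for $k=0$ Lemma~\ref{lem:gadget} applies to $G-E^-$.

Fix a colouring of the negative trees with colours from $[k]$. A \emph{state} is a tuple $\sigma=(u,v,I,Y)$, where $u\ne v$ are vertices of one negative tree $T$, the set $Y$ is a piece of $T$, and $I\subseteq[k]$ does not contain the colour of $T$. We call $u$ and $v$ the \emph{ends} of $\sigma$. Let $L(\sigma)=T(u,v)$, and let $F(\sigma)$ consist of $Y$ and all negative edges whose colour is in $I$. We add an initial state $\sigma_0$ with ends $s,t$, for which $L(\sigma_0)$ and $F(\sigma_0)$ are empty.

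For $F(\sigma)\subseteq F'\subseteq E^-$, let $G(\sigma,F')$ arise from $G$ by deleting the inner vertices of $L(\sigma)$ and all negative edges outside $F'\setminus F(\sigma)$. We build a digraph on the states and one further node $\tau$. Each arc carries a linkage or a path, and has its weight.

\head{FPT algorithm for SOP with parameter $k$:}
\begin{itemize}[leftmargin=48pt]
\item[\bf Step 0.] Perform Steps 1--4 for each colouring in the family of Theorem~\ref{thm:classical}(b). Return the lightest path found, if any.
\item[\bf Step 1.] For all states $\sigma$ and $\sigma'\ne\sigma_0$ with $F(\sigma)\subseteq F(\sigma')$, such that $G'=G(\sigma,F(\sigma'))$ contains the ends of $\sigma'$, look for linkages in $G'$ between the ends of $\sigma$ and those of $\sigma'$:
\begin{itemize}
\item[\bf (a)] Apply Lemma~\ref{lem:tame}(b).
\item[\bf (b)] For each negative path $N$ in $G'$ from an end of $\sigma$ to an end of $\sigma'$, compute a shortest path in $G'-V(N)$ between the two remaining ends. If one exists, it forms a linkage with $N$.
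\end{itemize}
If a linkage is found, add an arc $\sigma\sigma'$ carrying the lightest one.
\item[\bf Step 2.] For each state $\sigma$, apply Lemma~\ref{lem:tame}(a) in $G(\sigma,E^-)$ to look for a path between the ends of $\sigma$ whose parity differs from that of $|E(L(\sigma))|$. If one is found, add an arc $\sigma\tau$ carrying it.
\item[\bf Step 3.] Find a lightest directed walk $\sigma_0,\sigma_1,\dots,\sigma_r,\tau$ with at most $n$ arcs, if there is one.
\item[\bf Step 4.] Let $H$ be the union of $L(\sigma_1),\dots,L(\sigma_r)$ and of everything carried by the arcs of this walk. Find any odd $(s,t)$-path in $H$.
\end{itemize}

\head{Running time.}
There are $2^{O(k)}n^{O(1)}$ colourings, and $2^kO(n^7)$ states for each. Steps 1 and 2 take $(O(\log n))^kn^{O(1)}$ time per arc. Step 3 takes $n$ rounds of the Bellman--Ford recursion, and Step 4 is Lemma~\ref{lem:gadget} with all weights set to $0$. The total is $(O(\log n))^kn^{O(1)}$, where the exponent of $n$ is an absolute constant and arithmetic operations on weights count as single steps. Since $(\ln n)^k\le k!\,e^{\ln n}=k!\,n$, this is at most $2^{O(k\log k)}n^{O(1)}$.

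\begin{theorem}\label{thm:main}
The algorithm runs in $(O(\log n))^kn^{O(1)}\le 2^{O(k\log k)}n^{O(1)}$ time. If some odd $(s,t)$-path uses at most $k$ negative trees, it returns an odd $(s,t)$-path that is no heavier than any such path. In particular, with $k=c$ it solves SOP.
\end{theorem}

\begin{proof}
We show that Step 4 always finds a path no heavier than the walk of Step 3, and then that this walk is light enough for some colouring.

\smallskip\noindent\emph{Step 4 succeeds.}
Let the arcs of the walk carry the linkages $Q_1,\dots,Q_r$ and the path $A$. These concatenate to an $(s,t)$-walk $Z$: from $s$ follow one path of each linkage, then $A$, and then return to $t$ along the other paths. The negative edges of $Q_i$ lie in $F(\sigma_i)\setminus F(\sigma_{i-1})$, and those of $A$ lie outside $F(\sigma_r)$. As the sets $F(\sigma_i)$ increase, $Z$ traverses no negative edge twice. Every edge of $H$ not traversed by $Z$ is negative. So by Lemma~\ref{lem:free}, \emph{every} $(s,t)$-path in $H$ has weight at most $w(Z)$, which is the weight of the directed walk.

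It remains to see that one of these paths is odd. If $r=0$, then $A$ is such a path. Otherwise $C=A\cup L(\sigma_r)$ is an odd cycle, because $A$ avoids the inner vertices of $L(\sigma_r)$ and has the opposite parity.

Let $y$ be any vertex. We prove by induction on $i\ge1$ that some end of $\sigma_i$ is reachable from $\{s,t\}$ in $H-y$. For $i=1$, one of the two paths of $Q_1$ avoids $y$. Suppose that an end $x$ of $\sigma_i$ is reachable, where $i<r$.
\begin{itemize}
\item If $y$ is not on $L(\sigma_i)$, then both ends of $\sigma_i$ are reachable, and one path of $Q_{i+1}$ avoids $y$.
\item If $y$ is an inner vertex of $L(\sigma_i)$, then both paths of $Q_{i+1}$ avoid $y$, and one of them starts at $x$.
\item If $y$ is an end of $\sigma_i$, then $x$ is the other end, and the path of $Q_{i+1}$ starting at $x$ avoids $y$.
\end{itemize}
In each case an end of $\sigma_{i+1}$ is reachable.

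Thus no single vertex separates $\{s,t\}$ from $V(C)$ in $H$. By Menger's theorem, $H$ contains two disjoint paths from $\{s,t\}$ to $V(C)$, each meeting $C$ only in its last vertex. Their last vertices divide $C$ into two paths of different parity. One of these completes an odd $(s,t)$-path.

\smallskip\noindent\emph{The walk is light.}
Let $P$ be lightest among the odd $(s,t)$-paths that use at most $k$ negative trees. Delete the edges of all trees that $P$ does not use. In the remaining graph $P$ is a shortest odd path, so Section~\ref{sub:ladder} applies to it. Consider a colouring from Step 0 that is injective on the trees used by $P$.

To the junction $0$ assign the state $\rho_0=\sigma_0$. To a junction $i\ge1$ assign $\rho_i=(u_i,v_i,I_i,Y_i)$, where $I_i$ is the set of colours of the trees in $\mathcal S_i$. This is a state, and $L(\rho_i)=L_i$. The set $F(\rho_i)$ consists of $F_i$ and the edges of the deleted trees with a colour in $I_i$. By Lemma~\ref{lem:junction}(a) and (b), these sets increase with $i$, and $F(\rho_i)$ contains all negative edges of $\Pout{i}$ and none of $\Pin{i}$.

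Let $i<j$ be consecutive junctions. The linkage $Q(i,j)$ lies in $\Pin{i}\cap\Pout{j}$ and avoids the inner vertices of $L(\rho_i)$. It therefore lies in $G(\rho_i,F(\rho_j))$. If $j=i+1$, then by Lemma~\ref{lem:order}(d) its non-trivial segments lie in distinct trees, except for those containing one of its four ends. So it is tame, and Step 1(a) finds a linkage of weight at most $w(Q(i,j))$. If $j>i+1$, Step 1(b) does so by Lemma~\ref{lem:junction}(c).

Similarly, $\Pin{m}$ is a tame path in $G(\rho_m,E^-)$. It has the parity required in Step 2, by Lemma~\ref{lem:rungs}(a) if $m\geq 1$ and because $P$ is odd if $m=0$. The states of the junctions, followed by $\tau$, thus form a directed walk with at most $m+1\le n$ arcs and weight at most $w(P)$.
\end{proof}

Proposition~\ref{prop:red}(b) now gives:

\begin{corollary}\label{cor:main}
SOP, SEP, SOC, SOCp, SECp, DISP and DISP$'$ can be solved in $2^{O(c\log c)}n^{O(1)}$ time. They can be solved in $2^{O(k\log k)}n^{O(1)}$ time if we are given $k$ such that some optimal solution uses at most $k$ negative trees.
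\end{corollary}

\subsection{A single-exponential algorithm for small weights}\label{sub:rand}

The logarithms in Theorem~\ref{thm:main} come only from Lemma~\ref{lem:tame}. For small weights we can replace that lemma by standard algebraic tools: the Tutte matrix \cite{MVV} and a sieve in characteristic $2$, as in \cite{BHKK}. Let $W\ge1$ bound the absolute values of the weights. Call a path or linkage \emph{plain} if it has at most one segment, trivial or not, in each negative tree.

\begin{lemma}\label{lem:plain}
If the graph has $q$ negative trees, then Lemma~\ref{lem:tame} holds with ``plain'' in place of ``tame'' for a randomized algorithm with running time $2^q(nW\log(1/\varepsilon))^{O(1)}$. With probability at most $\varepsilon$ its output is missing or too heavy; otherwise it is as stated.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:red}(a) it suffices to treat paths. Attach pendant edges of weight $0$ to $a$ and $b$, and take their new ends as terminals. Subdivide each non-negative edge twice, giving its weight to the middle edge and $0$ to the other two. Parities and weights of paths do not change.

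Now delete the vertices of all negative trees. Whenever two distinct remaining vertices $x,y$ had neighbours $x',y'$ in the same tree $T$, join them by a new path of one or two edges. Give it the parity and weight of the path formed by $xx'$, $T(x',y')$ and $y'y$. One of its edges carries the whole weight and is \emph{marked} by $T$. Parallel edges may arise.

Plain paths between the terminals correspond to paths that use each mark at most once, with the same weight and parity. A cycle using each mark at most once corresponds to a cycle of the original graph, and unmarked edges are non-negative. Apply the construction of Lemma~\ref{lem:gadget}, keeping every edge in both copies. By the proof of that lemma, it suffices to find a lightest perfect matching that uses each mark at most once.

For each mark add two new vertices joined by two parallel edges of weight $0$, exactly one of which has this mark. We may then ask for each mark exactly once. Add a constant to all weights to make them non-negative. For a set $S$ of marks, form the Tutte matrix over a field of characteristic $2$ as follows. An edge $e$ contributes $\xi_e\eta^{w(e)}$ if it is unmarked, $\xi_e\eta^{w(e)}\zeta$ if its mark is in $S$, and $0$ otherwise. The Pfaffian $f_S$ is the sum of the monomials of the perfect matchings whose marks all lie in $S$.

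In $\sum_S f_S$, a matching survives exactly if it contains all $q$ marks. So the coefficient of $\eta^j\zeta^q$ is a non-zero polynomial in the $\xi_e$ exactly if some perfect matching of weight $j$ uses each mark once. We test this by substituting random elements of a sufficiently large field for the $\xi_e$ and interpolating in $\eta$ and $\zeta$. This yields the optimum weight. Deleting edges one at a time while the optimum is preserved yields a matching, which we check before using it. The Schwartz--Zippel lemma and repetition give the error bound.
\end{proof}

\begin{theorem}\label{thm:rand}
For weights in $[-W,W]$, each problem of Corollary~\ref{cor:main} can be solved with probability at least $2/3$ in $3^c(nW)^{O(1)}$ time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:red}(b) and repetition, it suffices to treat SOP. Run Steps 1--4 with $k=c$, each tree having its own colour, and replace each call of Lemma~\ref{lem:tame} as follows. For each of the at most four ends in the call, choose a negative path starting there; there are $O(n^4)$ choices in all. In the trees of $G$ that contain these ends, delete all edges not on the chosen paths. Apply Lemma~\ref{lem:plain} with $\varepsilon=1/(3n)$, and keep the best result over all choices.

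The proof that Step 4 succeeds is unchanged. For the second half of the proof of Theorem~\ref{thm:main}, take a shortest odd path $P$ and apply Section~\ref{sub:ladder} to $G$ itself. Let $Q$ be $\Pin{m}$ or some $Q(i,i+1)$, and choose the maximal negative subpaths of $Q$ that start at its ends. By Lemma~\ref{lem:order}(d), $Q$ survives the deletion and is plain in the resulting graph. Only the at most $n$ calls belonging to these parts of $P$ need to succeed.

Apart from the trees containing the ends, each tree lies entirely in $F(\sigma)$, in $F(\sigma')\setminus F(\sigma)$, or in neither. So there are $3^cn^{O(1)}$ arcs. A call depends only on its ends and on the set of negative edges it may use, and we make equal calls only once. If this set contains $j$ whole trees avoiding the ends, then Lemma~\ref{lem:plain} is applied with $q\le j+4$. All calls together thus take $\sum_j\binom cj2^j(nW)^{O(1)}=3^c(nW)^{O(1)}$ time.
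\end{proof}

\section{NP-completeness}\label{sec:npc}

By the hardness results of \cite{SS}, the dependence on $c$ in Corollary~\ref{cor:main} cannot be made polynomial for SOP, SOCp or DISP, unless $\mathrm{P}=\mathrm{NP}$. We show that the number of paths in DISP cannot be increased either. We reduce from the following problem, which is NP-complete by \cite{FHW}.

\head{BACK AND FORTH PATHS (BFP)}\\
{\bf Input:} A loopless digraph $D$ with distinct vertices $s$ and $t$.\\
{\bf Question:} Does some directed cycle of $D$ contain both $s$ and $t$?

\medskip
We take the graph used for DISP in \cite{SS}, change its weights, and connect its negative edges through a vertex that a third path is forced to occupy.

\begin{theorem}\label{thm:three}
It is NP-complete to decide whether a conservative graph has three vertex-disjoint paths from $\{s_1,s_2,s_3\}$ to $\{t_1,t_2,t_3\}$ of total weight at most a given bound, even if $c=1$.
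\end{theorem}

\begin{proof}
Membership in NP is clear. Let $(D,s,t)$ be an instance of BFP with $N$ vertices. For each vertex $v$ take a \emph{vertex-edge} $v_1v_2$ of weight $-2N$. For each arc $uv$ take an \emph{arc-edge} $u_1v_2$ of weight $2N+2$. Add a vertex $r$, joined to every $v_2$ by an edge of weight $-1$, and to two new vertices $s_3,t_3$ by edges of weight $0$. The negative edges form one tree. The bound is $6N$.

A subgraph with $\alpha$ arc-edges, $\beta$ vertex-edges and no other edges has weight $2N(\alpha-\beta)+2\alpha$. The vertex-edges form a matching, so a cycle avoiding $r$ has $\alpha\ge\beta$ and is non-negative. A cycle through $r$ consists of two edges of weight $-1$ and a non-trivial even path avoiding $r$. That path has $\alpha\geq\beta$ and $\alpha\ge1$, so its weight is at least $2$. Hence the graph is conservative.

In any solution one path is $s_3rt_3$. The other two avoid $r$ and cannot contain the edge $s_1s_2$ or $t_1t_2$. So both begin and end with an arc-edge and satisfy $\alpha-\beta\ge1$, with equality exactly if they alternate between arc-edges and vertex-edges. If one of them does not alternate, the total weight exceeds $6N$.

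If both alternate, one runs from $s_1$ to $t_2$ and the other from $t_1$ to $s_2$, both following the arcs of $D$. Together they describe a directed cycle through $s$ and $t$. Conversely, such a cycle with $\ell\le N$ arcs gives two alternating paths of total weight $4N+2\ell\le6N$.
\end{proof}

\section{Questions and Conclusion}\label{sec:conc}

The undirected problems proved NP-hard in \cite{SS} are all fixed-parameter tractable in the number of negative trees, and even in the number of trees that an optimal solution uses. Two questions remain.

\head{The dependence on $c$.}
If all negative trees are paths, two labelings suffice in Lemma~\ref{lem:labels}, and Theorem~\ref{thm:main} gives a deterministic $2^{O(k)}n^{O(1)}$ bound. For general trees the logarithm in that lemma is necessary, since the list must distinguish any two edges of a star. A different algorithm for plain paths would be enough to settle the following, by the proof of Theorem~\ref{thm:rand}.

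\begin{problem}
Can SOP be solved deterministically in $2^{O(c)}n^{O(1)}$ time for arbitrary conservative weights?
\end{problem}

\head{SOC without a parameter.}
Schlotter and Seb\H{o} conjecture that SOC, and equivalently the minimum-weight odd $T$-join problem, can be solved in polynomial time. The randomized algorithm of Geelen and Kapadia \cite{GK} supports this. Our method applies equally to the NP-hard problem SOCp, so it cannot be expected to prove the conjecture.

\end{document}
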